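\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\Ab}{\mathrm{Ab}}
\newcommand{\Nil}{\mathrm{Nil}}
\newcommand{\Laz}{\mathrm{Laz}}
\newcommand{\Pro}{\mathrm{Pro}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\cre}{\mathrm{cr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ker}{\mathrm{Ker}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
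\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\title{Commutators and Operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
From the formal commutators of a semi-abelian category we extract a sequence of multi-additive functors. We then consider the objects of nilpotency class at most $n$ whose lower central factors are uniquely divisible by $n!$, and we attach to each of them an underlying abelian object. The main theorem is a Lazard correspondence valid in every semi-abelian category: these objects are exactly the algebras for an operad made of formal commutators. No prime $p\leq n$ can be omitted from the divisibility condition.
\end{abstract}

\section{Introduction}

Higgins \cite{Hig} defined the commutator of two subalgebras of an $\Omega$-group by means of \emph{commutator words}, the terms which vanish when either of two blocks of variables is set to zero. Mantovani and Metere \cite{MM} recognized these words as the elements of a \emph{formal commutator} $H\diamond K$, the kernel of $H+K\to H\times K$, and so carried Higgins' commutator to ideal-determined categories. They proved that in a semi-abelian category it detects normality: $K$ is normal in $A$ exactly when $[A,K]\leq K$. Commutators of several subobjects, based on the co-smash products of \cite{CJ}, were then developed by Hartl, Loiseau and Van der Linden \cite{HL,HV}. They give each object $X$ a lower central series $\Gamma_kX=[X,\dots,X]$, and hence a nilpotency class (see also \cite{BeB}).

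Since commutators govern normality, one may ask how much more of the category they govern. For groups there is a classical answer, due to Mal'cev \cite{Mal} and Lazard \cite{Laz}. The identities satisfied by commutators, up to longer commutators, are those of Lie rings, and uniquely $n!$-divisible groups of class at most $n$ are the same thing as Lie rings with these two properties. Analogous results have been obtained for particular structures, such as loops over the rationals \cite{MPS} and skew braces \cite{Tra}. Hartl has proposed to extend the correspondence to all semi-abelian varieties, replacing Lie rings by the algebras for an operad built from commutators. This project is described in the thesis of Defourneau \cite{Def}, where it is carried out in class two. Varieties of class two have recently been described without any divisibility assumption by Geenis, Hartl and Van der Linden \cite{GHV}. We know of no general correspondence in the literature beyond class two, nor beyond varieties.

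In this paper we prove the correspondence for every class and for every semi-abelian category $\C$. We call an object \emph{$n$-Lazard} if it has class at most $n$ and multiplication by $n!$ is invertible on its lower central factors. Let $M_k(X_1,\dots,X_k)$ be the formal commutator of $k$ objects, taken modulo commutators of length $k+1$. Theorem \ref{THM} says that, on the abelian objects on which $n!$ is invertible, the functor
$$
T(V)=\bigoplus_{k=1}^{n} M_k(V,\dots,V)_{\Sigma_k}
$$
is a monad, and that its algebras are precisely the $n$-Lazard objects of $\C$. The forgetful functor $L$, which for groups gives the additive group of the Lie ring, is the universal exact functor from $n$-Lazard objects to an abelian category. No generators, projectives or infinite colimits are assumed in $\C$.

Under this correspondence Higgins' commutators become sums of products, and normal subobjects become ideals (Corollary \ref{dictionary}). In a semi-abelian variety the operad is an ordinary linear operad, the correspondence leaves underlying sets unchanged, and every operation has a Baker--Campbell--Hausdorff expansion (Corollary \ref{varieties}). This applies to any variety of loops or of $\Omega$-groups. Example \ref{sharp} shows that every prime $p\leq n$ has to be inverted. The operad is described through commutator words; finding a presentation of it in a given variety is a separate problem, which we do not address.

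The proof uses no exponential series. The central step is to split the abelianization functor on projective objects. The obstructions are cocycles in the sense of Baues and Wirsching \cite{BW}, and they vanish because an integer $\lambda$ acts as $\lambda^k$ on commutators of length $k$. Vanishing results of this kind are familiar from Lazard's analyseurs \cite{Laz55} and from the cohomology of algebraic theories \cite{JP}. The case of an arbitrary category is reached through its pro-completion. In homotopy theory there is a parallel result of Heuts \cite{Heu}: when Tate constructions vanish, the Goodwillie approximations of an $\infty$-category are determined by a stable operad.

\section{Commutators}\label{sec:comm}

Throughout the paper $\C$ is a semi-abelian category \cite{JMT}. Our reference for the basic theory is \cite{BB}. \emph{Projective} means projective with respect to regular epimorphisms. A functor between semi-abelian categories is \emph{exact} if it preserves finite limits and regular epimorphisms. Such a functor preserves short exact sequences. It also preserves coequalizers of reflexive pairs, because the image of a reflexive pair is the kernel pair of its coequalizer.

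We shall use the following standard facts.
\begin{itemize}
\item[S1] In a pushout of two regular epimorphisms, the comparison map from the initial vertex to the pullback is a regular epimorphism \cite{CKP}.
\item[S2] Let $f:X\to X'$ be a regular epimorphism, and let $\rho,\rho'$ be idempotents with $f\rho=\rho'f$. Then $\Ker\,\rho\to\Ker\,\rho'$ is a regular epimorphism. (Apply S1 to the square formed with the split epimorphisms onto the images of $\rho$ and $\rho'$.)
\item[S3] The abelian objects form an abelian category $\Ab(\C)$, which is closed in $\C$ under subobjects and quotients and is reflective. The reflection of $X$ is $X^{\ab}=X/[X,X]$.
\item[S4] Let $Z\leq X$ be \emph{central}, i.e.\ $[X,Z]=0$. Then $Z$ is abelian and normal, and the cooperator $\theta:X\times Z\to X$ forms with the first projection the kernel pair of $X\to X/Z$. Write $x+z=\theta\langle x,z\rangle$. For every object $P$, this is a free action of the group $\Hom(P,Z)$ on $\Hom(P,X)$, whose orbits are the non-empty fibres of $\Hom(P,X)\to\Hom(P,X/Z)$. Moreover $f(x+z)=fx+fz$ whenever $f$ maps $Z$ into a central subobject.
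\end{itemize}

\subsection{Formal commutators}
Given objects $X_1,\dots,X_k$, let $\rho_i$ be the endomorphism of $X_1+\dots+X_k$ which is zero on $X_i$ and the identity on the other summands. The $\rho_i$ are commuting idempotents. The \emph{$k$-th cross-effect} of a functor $F$ between semi-abelian categories is
$$
\cre_kF(X_1,\dots,X_k)=\bigcap_{i=1}^k\Ker\,F(\rho_i)\ \leq\ F(X_1+\dots+X_k).
$$
Repeated use of S2 shows that a pointwise regular epimorphism $F\to F'$ induces regular epimorphisms on cross-effects. It also shows that $\cre_kF$ preserves regular epimorphisms if $F$ does. When $F$ takes values in an abelian category, $\cre_kF$ is the direct summand given by the idempotent $\prod_i(1-F(\rho_i))$.

The \emph{formal commutator} $X_1\diamond\dots\diamond X_k$ is the $k$-th cross-effect of the identity functor. For subobjects $K_1,\dots,K_k$ of $X$, \emph{Higgins' commutator} $[K_1,\dots,K_k]$ is the image of $K_1\diamond\dots\diamond K_k$ under the realization map $K_1+\dots+K_k\to X$.

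Put $\Gamma_kX=[X,\dots,X]$, with $k$ entries. These are normal subobjects of $X$, natural in $X$, and a regular epimorphism $X\to Y$ maps $\Gamma_kX$ onto $\Gamma_kY$. By \cite[Proposition 2.21]{HV},
$$
X=\Gamma_1X\geq\Gamma_2X\geq\cdots,\qquad [X,\Gamma_kX]\leq\Gamma_{k+1}X .
$$
We write
$$
N_kX=X/\Gamma_{k+1}X,\qquad \gr_kX=\Gamma_kX/\Gamma_{k+1}X ,
$$
so that $\gr_kX$ is central in $N_kX$. We say that $X$ has \emph{class at most $n$} if $\Gamma_{n+1}X=0$. For groups this is the usual notion. In general it is stronger than the vanishing of the iterated binary commutator.

The objects of class at most $n$ form a Birkhoff subcategory $\Nil_n(\C)$, with reflector $N_n$, and this is again a semi-abelian category. Its formal commutators are the cross-effects of $N_n$, which are quotients of the formal commutators of $\C$. Hence Higgins' commutators in $\Nil_n(\C)$ are those of $\C$.

\subsection{The multilinear part}
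We define
$$
M_k(X_1,\dots,X_k)=\cre_kN_k(X_1,\dots,X_k).
$$
This functor is symmetric in its variables. For $k=2$ it is the bilinear product studied in \cite{DV}.

\begin{Lemma}\label{multi}
\begin{itemize}
\item[(i)] $M_k=\cre_k\gr_k$; in particular its values are abelian. The codiagonal induces a natural regular epimorphism $\varphi:M_k(X,\dots,X)\to\gr_kX$.
\item[(ii)] The functor $G=M_k(-,X_2,\dots,X_k)$ sends finite coproducts to direct sums.
\end{itemize}
\end{Lemma}
\begin{proof}
Let $S=X_1+\dots+X_k$. Then $M_k(X_1,\dots,X_k)$ is the image in $N_kS$ of $X_1\diamond\dots\diamond X_k$, and the latter lies in $\Gamma_kS$. This proves (i). The same argument with $k+1$ summands gives $\cre_{k+1}N_k=0$.

Clearly $G(0)=0$. The canonical map $G(Y+Y')\to G(Y)\oplus G(Y')$ is a split epimorphism of abelian objects. Its kernel is $\cre_{k+1}N_k(Y,Y',X_2,\dots,X_k)$, which is zero.
\end{proof}

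The next lemma expresses that commutators of length $k$ are homogeneous of degree $k$.

\begin{Lemma}\label{homog}
Let $P$ be projective, and let $f,g:P\to Y$ satisfy $f^{\ab}=\lambda g^{\ab}$ for a natural number $\lambda$. Then
$$
M_k(f,\dots,f)=\lambda^kM_k(g,\dots,g),\qquad \gr_kf=\lambda^k\,\gr_kg .
$$
If $\C$ has enough projectives, any endomorphism of an object $X$ which induces $\lambda$ on $X^{\ab}$ induces $\lambda^k$ on $\gr_kX$.
\end{Lemma}
\begin{proof}
Let $G$ be as in Lemma \ref{multi}. We use the pushout which describes Huq's commutator in \cite{MM}:
$$
\xymatrix@C=11ex{
Y+Y\ar@{->>}[r]^{[1,1]}\ar@{->>}[d]_{\langle[1,0],[0,1]\rangle}&Y\ar@{->>}[d]^{q}\\
Y\times Y\ar@{->>}[r]_{q\pi_1+q\pi_2}&Y^{\ab}.}
$$
Suppose that $a,b,c:P\to Y$ satisfy $a^{\ab}=b^{\ab}+c^{\ab}$. By S1 there is $w:P\to Y+Y$ with $[1,1]w=a$, $[1,0]w=b$ and $[0,1]w=c$. Lemma \ref{multi} gives $G[1,1]=G[1,0]+G[0,1]$, so $Ga=Gb+Gc$.

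Taking $c=0$, we see that $Ga$ depends only on $a^{\ab}$. Every map $P^{\ab}\to Y^{\ab}$ lifts to a map $P\to Y$, so $a^{\ab}\mapsto Ga$ is a homomorphism defined on all of $\Hom(P^{\ab},Y^{\ab})$. Thus $Gf=\lambda Gg$. Applying this to one variable at a time gives the first formula, and the second follows since $\varphi$ is an epimorphism.

For the last assertion, let $h$ be the endomorphism and $e:P\to X$ a regular epimorphism with $P$ projective. Then $\gr_k(he)=\lambda^k\gr_ke$, and $\gr_ke$ is an epimorphism.
\end{proof}

\section{The pro-completion}\label{sec:pro}

Lemma \ref{homog} requires projective objects, which $\C$ may lack. We find them in a larger category. Enlarging the universe if necessary, we regard $\C$ as small.

Let $\Pro(\C)$ be the dual of the category of finite-limit-preserving functors $\C\to\mathrm{Set}$; the latter category is locally finitely presentable. The full embedding $\C\to\Pro(\C)$ preserves finite limits and finite colimits. Every object of $\Pro(\C)$ is a cofiltered limit of objects of $\C$. For $C$ in $\C$, the functor $\Hom(-,C)$ turns cofiltered limits into filtered colimits. In $\Pro(\C)$, cofiltered limits commute with finite colimits. Finally, Jacqmin and Janelidze \cite{JJ} proved that $\Pro(\C)$ is semi-abelian whenever $\C$ is.

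It follows that a cofiltered limit of regular epimorphisms is a regular epimorphism. It also follows that $\Gamma_k$, $\gr_k$ and $M_k$ commute with cofiltered limits and with the embedding of $\C$.

The first lemma of this section is obtained by Grothendieck's argument for injectives, in the non-additive form of Barr \cite{Barr}. We include the proof.

\begin{Lemma}\label{enough}
$\Pro(\C)$ has enough projectives.
\end{Lemma}
\begin{proof}
Up to isomorphism, the regular epimorphisms $U\to U'$ in which $U$ is a subobject of an object of $\C$ form a set $\mathcal S$. Apply the small object argument in the dual category. For each object $W$ it provides a map $P\to W$ such that $P$ is projective with respect to $\mathcal S$, and $P\to W$ is the composite of a transfinite tower of pullbacks of members of $\mathcal S$. Such a composite is a regular epimorphism.

We show that $P$ is projective. Let $K_0$ be normal in $X$, and let $g_0:P\to X/K_0$. Consider the pairs $(K,g)$ where $K\leq K_0$ is normal in $X$ and $g:P\to X/K$ lifts $g_0$, ordered by further lifting. Chains have upper bounds, since $X/\bigcap K_\alpha=\lim X/K_\alpha$. So there is a maximal pair $(K,g)$.

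If $K\neq0$, some map from $X$ to an object of $\C$ is non-zero on $K$. Let $J$ be its kernel. Then $X/J\to X/(J\vee K)$ belongs to $\mathcal S$, and S1 gives
$$
X/(J\wedge K)\cong X/K\times_{X/(J\vee K)}X/J .
$$
Hence $g$ lifts to $X/(J\wedge K)$, contrary to maximality. Therefore $K=0$.
\end{proof}

\begin{Lemma}\label{ext}
If $0\to K\to X\to Y\to0$ is exact in $\Pro(\C)$, with $K$ and $Y$ in $\C$, then $X$ is isomorphic to an object of $\C$.
\end{Lemma}
\begin{proof}
Write $X=\lim X_i$ for a cofiltered diagram of objects of $\C$ over $Y$. Let $K_i$ be the kernel of $X_i\to Y$. Then $K=\lim K_i$, with projections $\pi_i$. Since $K$ is in $\C$, there are $i$ and $r:K_i\to K$ with $r\pi_i=1$. The maps $\pi_ir$ and $1_{K_i}$ agree after composition with $\pi_i$, so some transition map $t:K_j\to K_i$ satisfies $\pi_irt=t$. As $\pi_i=t\pi_j$, the image of $t$ is the split monomorphism $\pi_i$.

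Let $I$ be the image of $X_j\to X_i$, an object of $\C$. The kernel of $I\to Y$ is the image of $t$. Thus $X\to I$ is a map over $Y$ which is invertible on kernels, and the short five lemma applies.
\end{proof}

\section{Lazard objects}\label{sec:laz}

From now on we fix an integer $n\geq1$.

\begin{Definition}
An object $X$ of $\C$ is \emph{$n$-Lazard} if $\Gamma_{n+1}X=0$ and multiplication by $n!$ is invertible on each $\gr_kX$. We denote by $\Laz_n(\C)$ the full subcategory of such objects.
\end{Definition}

For a nilpotent group, the second condition means that $n!$-th roots exist and are unique \cite{HMR}. There is a similar criterion in general.

\begin{Lemma}\label{roots}
Suppose that all objects of $\C$ have class at most $n$, and that each is a quotient of a member of a class $\cP$ of projective objects. For each $P$ in $\cP$, choose $u:P\to P$ inducing $n!$ on $P^{\ab}$. Then $X$ is $n$-Lazard if, and only if, the map $u^*:x\mapsto xu$ is a bijection of $\Hom(P,X)$ for every $P$ in $\cP$.
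\end{Lemma}
\begin{proof}
If $Z$ is central in $X$, then $u^*(x+z)=u^*x+n!\,z$ for $z:P\to Z$. By S4, if $u^*$ is bijective for $Z$ and for $X/Z$, then it is bijective for $X$. The same holds with ``surjective'' in place of ``bijective''. Induction along the lower central series proves that the condition is necessary.

Conversely, suppose that $u^*$ is always bijective for $X$. A regular epimorphism $e:P\to X$ can be written $e=e'u$. Then $\gr_ke=(n!)^k\gr_ke'$ by Lemma \ref{homog}, so $n!$ is an epimorphism on every $\gr_kX$. By the first paragraph, $u^*$ is surjective for every $\Gamma_kX$.

Now let $x:P\to\Gamma_kX$ be such that $xu$ factors through $\Gamma_{k+1}X$. Then $xu=yu$ for some $y:P\to\Gamma_{k+1}X$, and hence $x=y$. So $n!$ is also a monomorphism on $\gr_kX$.
\end{proof}

\begin{Proposition}\label{closed}
$\Laz_n(\C)$ is closed in $\Nil_n(\C)$ under finite limits and finite colimits. Consequently it is semi-abelian, and Higgins' commutators and the functors $\gr_k$ and $M_k$, for $k\leq n$, are computed in it as in $\C$.
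\end{Proposition}
\begin{proof}
By Section \ref{sec:pro} it suffices to prove the closure properties in $\Pro(\Nil_n(\C))$. There all objects have class at most $n$, and Lemma \ref{roots} applies with $\cP$ the class of all projectives.

The criterion of that lemma is stable under finite limits. It passes to the image of a map between $n$-Lazard objects, since injectivity of $u^*$ passes to subobjects and surjectivity to quotients. It passes to the quotient of an $n$-Lazard object $X$ by an $n$-Lazard equivalence relation $R$, since $\Hom(P,X/R)$ is the quotient of $\Hom(P,X)$ by $\Hom(P,R)$. Hence $n$-Lazard objects are closed under coequalizers of reflexive pairs. It remains to treat binary coproducts.

Call an object \emph{special} if it is the limit $P_u$ of a tower
$$
\xymatrix{\cdots\ar[r]^u&P\ar[r]^u&P\ar[r]^u&P,}
$$
where $P$ is projective and $u$ induces $n!$ on $P^{\ab}$. By Lemma \ref{homog}, $\gr_kP_u$ is the limit of the tower given by $(n!)^k$ on $\gr_kP$. So special objects are $n$-Lazard. They are closed under binary coproducts, because $P_u+Q_v=(P+Q)_{u+v}$, where $u+v$ is the coproduct of the two maps.

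Let $X$ be $n$-Lazard, and let $e:P\to X$ be a regular epimorphism with $P$ projective. Each map $\gr_k(eu^j)=(n!)^{jk}\gr_ke$ is an epimorphism. By downward induction on $k$, it follows that $eu^j$ maps $\Gamma_kP$ onto $\Gamma_kX$; in particular $eu^j$ is a regular epimorphism. Passing to the limit over $j$, we get a regular epimorphism $X_0=P_u\to X$.

Its kernel pair is $n$-Lazard, and so is in turn a quotient of a special object $X_0'$. Thus $X$ is the coequalizer of a reflexive pair $X_0'+X_0\rightrightarrows X_0$ of special objects. Adding two such presentations, we see that a coproduct of two $n$-Lazard objects is again such a coequalizer, and hence $n$-Lazard.
\end{proof}

\section{Linearization}\label{sec:lin}

We shall twice use an elementary remark. If $1\leq j<k\leq n$, then
\begin{equation}\label{gcd}
\text{the numbers }\lambda^k-\lambda^j\ (\lambda=0,1,2,\dots)\text{ generate the unit ideal of }\Z[1/n!].
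\end{equation}
Indeed, for a prime $p>n$ the polynomial $x^k-x^j$ has fewer than $p$ roots modulo $p$.

\begin{Lemma}\label{weights}
Let $H$ be a functor between abelian categories, with subfunctors $H=H_1\geq\dots\geq H_{n+1}=0$. Suppose that on each $H_k/H_{k+1}$ the integer $n!$ is invertible, and $H(\lambda)$ acts as $\lambda^k$ for all natural numbers $\lambda$. Let $H^{(k)}$ be the largest subfunctor of $H$ on which each $H(\lambda)$ acts as $\lambda^k$. Then $H=\bigoplus_{k=1}^n H^{(k)}$, and $H^{(k)}$ is a complement of $H_{k+1}$ in $H_k$.
\end{Lemma}
\begin{proof}
By the five lemma $n!$ is invertible on $H$. So the $\Z[1/n!]$-algebra of the multiplicative monoid of natural numbers acts on $H$ by natural transformations. Let $I_k$ be the kernel of its character $\lambda\mapsto\lambda^k$. By (\ref{gcd}) the ideals $I_1,\dots,I_n$ are pairwise comaximal. The ideal $I_k$ kills $H_k/H_{k+1}$, so their product kills $H$. The Chinese remainder theorem gives the result.
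\end{proof}

In the rest of this section, $\D$ is a semi-abelian category \emph{with enough projectives, all of whose objects are $n$-Lazard}.

\subsection{Splitting the abelianization}
For $1\leq k\leq n$, let $\cP_k$ be the category whose objects are the projective objects of $\D$, and whose arrows from $P$ to $Q$ are the morphisms $N_kP\to N_kQ$. Thus $\cP_n$ is the full subcategory of projectives, while $\cP_1$ is additive. By projectivity, the functors $\cP_n\to\dots\to\cP_1$ are full.

\begin{Proposition}\label{section}
There is a functor $s:\cP_1\to\cP_n$ which is the identity on objects and satisfies $s(f)^{\ab}=f$. It preserves finite coproducts.
\end{Proposition}
\begin{proof}
Let $2\leq k\leq n$, and suppose that a section $s_{k-1}$ of $\cP_{k-1}\to\cP_1$ has been found. We lift it to $\cP_k$.

Put $D(P,Q)=\Hom(P^{\ab},\gr_kQ)$. By Lemma \ref{homog}, $\gr_k$ induces a functor on $\cP_1$. So the arrows of $\cP_1$ act on $D$ on both sides; we write $f^*d=d\circ f$ and $g_*d=\gr_k(g)\circ d$. For a natural number $\lambda$, regarded as an endomorphism in $\cP_1$, the same lemma gives
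$$
\lambda^*d=\lambda d,\qquad \lambda_*d=\lambda^kd .
$$
By S4, the group $D(P,Q)$ acts simply transitively on each fibre of $\cP_k(P,Q)\to\cP_{k-1}(P,Q)$. For composable arrows $\tilde f,\tilde g$ of $\cP_k$ lying over $f,g$ in $\cP_1$, we have
\begin{equation}\label{linear}
(\tilde g+d')(\tilde f+d)=\tilde g\tilde f+g_*d+f^*d' .
\end{equation}

For each arrow $f$ of $\cP_1$, choose a lifting $\sigma(f)$ of $s_{k-1}(f)$ to $\cP_k$. Define $c(g,f)$ by
$$
\sigma(g)\sigma(f)=\sigma(gf)+c(g,f).
$$
Associativity gives
$$
c(hg,f)+f^*c(h,g)=c(h,gf)+h_*c(g,f).
$$
We apply this to the triples $(\lambda,g,f)$, $(g,\lambda,f)$ and $(g,f,\lambda)$:
\begin{align*}
c(\lambda g,f)+f^*c(\lambda,g)&=c(\lambda,gf)+\lambda^kc(g,f),\\
c(g\lambda,f)+f^*c(g,\lambda)&=c(g,\lambda f)+g_*c(\lambda,f),\\
c(gf,\lambda)+\lambda c(g,f)&=c(g,f\lambda)+g_*c(f,\lambda).
\end{align*}
Set $b_\lambda(f)=c(\lambda,f)-c(f,\lambda)$. Since $\lambda$ commutes with all arrows of $\cP_1$, the alternating sum of the three equations is
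$$
(\lambda^k-\lambda)\,c(g,f)=g_*b_\lambda(f)-b_\lambda(gf)+f^*b_\lambda(g).
$$
The groups $D(P,Q)$ are $\Z[1/n!]$-modules. By (\ref{gcd}), a suitable finite linear combination $b$ of the $b_\lambda$ therefore satisfies
$$
c(g,f)=g_*b(f)-b(gf)+f^*b(g).
$$
Put $s_k(f)=\sigma(f)+(-b(f))$. By (\ref{linear}), $s_k$ preserves composition. Moreover $s_k(1)$ is an idempotent of the form $1+d$, so that $2d=d$ and $d=0$. Hence $s_k$ is a functor, and by induction we obtain $s=s_n$.

Let $i_1,i_2$ be the injections of the biproduct $P+Q$ of $\cP_1$. The endomorphism $[s(i_1),s(i_2)]$ of $P+Q$ induces the identity on $(P+Q)^{\ab}$, and so on each $\gr_k(P+Q)$ by Lemma \ref{homog}. It is invertible by the short five lemma. Since $s$ fixes the zero object, it preserves finite coproducts.
\end{proof}

\subsection{The underlying abelian object}

\begin{Proposition}\label{functorL}
There is an exact functor $L:\D\to\Ab(\D)$ which reflects isomorphisms and restricts to the identity on $\Ab(\D)$. It has a left adjoint $\Phi$, and $\Phi(P^{\ab})\cong P$ for every projective $P$.
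\end{Proposition}
\begin{proof}
For $X$ in $\D$, consider the presheaf $Y_X=\Hom(s(-),X)$ on $\cP_1$. It sends finite coproducts to products. As $\cP_1$ is additive, $Y_X$ is in a unique way an additive presheaf of abelian groups, and natural transformations between such presheaves are additive. The functor $X\mapsto Y_X$ preserves finite limits and sends regular epimorphisms to pointwise surjections. Hence it preserves short exact sequences.

For an abelian object $V$ we have $Y_V=\Hom((-)^{\ab},V)$. The objects $P^{\ab}$ are projective in $\Ab(\D)$, they are closed under direct sums, and every abelian object is a quotient of one of them. So $V\mapsto Y_V$ identifies $\Ab(\D)$ with the category of finitely presented additive presheaves on $\cP_1$ (see \cite{Fre}). By the horseshoe lemma, these presheaves are closed under extensions.

For arbitrary $X$, the presheaf $Y_X$ is an iterated extension of the presheaves $Y_{\gr_kX}$. It is therefore represented by an abelian object $LX$. In other words there are bijections
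\begin{equation}\label{adj}
\Hom(P^{\ab},LX)\cong\Hom(P,X),
\end{equation}
natural in $X$ and in the object $P$ of $\cP_1$, and we may take $LV=V$ for abelian $V$. Finite limits, regular epimorphisms and isomorphisms are preserved and jointly reflected by the functors $\Hom(P,-)$ on $\D$, and by the functors $\Hom(P^{\ab},-)$ on $\Ab(\D)$. So $L$ is exact and reflects isomorphisms.

By (\ref{adj}), $P$ represents $\Hom(P^{\ab},L-)$. Any abelian object $V$ is the coequalizer of a pair $f,g:Q^{\ab}\to P^{\ab}$ with $P$ and $Q$ projective. The coequalizer of $s(f)$ and $s(g)$ then represents $\Hom(V,L-)$. This gives $\Phi$.
\end{proof}

Since $L$ is the identity on abelian objects, the counit $\Phi V\to V$ at an abelian object $V$ is the abelianization of $\Phi V$. In particular, Lemma \ref{homog} shows that
\begin{equation}\label{phiweight}
\Phi(\lambda)\text{ acts on }\gr_k\Phi V\text{ as }\lambda^k .
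\end{equation}

\subsection{The monad}

\begin{Proposition}\label{monad}
The restriction of $M_k$ to $\Ab(\D)$ is additive and right exact in each variable. There are natural isomorphisms
$$
L\Phi V\cong\bigoplus_{k=1}^n\gr_k\Phi V,\qquad
\gr_k\Phi V\cong M_k(V,\dots,V)_{\Sigma_k},
$$
under which the unit of the adjunction is the inclusion of the first summand.
\end{Proposition}
\begin{proof}
Put $T=L\Phi$. The subfunctors $L\Gamma_k\Phi$ have successive quotients $\gr_k\Phi$. By (\ref{phiweight}) and Lemma \ref{weights} we get $T=\bigoplus_kT_k$, with $T_k\cong\gr_k\Phi$. The unit is natural, so it lands in $T_1$. It is a section of $TV\to V$, so it identifies $V$ with $T_1V$.

As $\Phi$ preserves coproducts, Lemma \ref{multi} shows that
$$
O_k(V_1,\dots,V_k):=\cre_kT_k(V_1,\dots,V_k)\cong M_k(\Phi V_1,\dots,\Phi V_k)
$$
is additive in each variable, and that the codiagonal gives a $\Sigma_k$-invariant epimorphism $\varphi:O_k(V,\dots,V)\to T_kV$.

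Let $\Delta=\iota_1+\dots+\iota_k:V\to V^k$ be the diagonal, and let $\pi$ be the projection of $T_k(V^k)$ onto its summand $O_k(V,\dots,V)$. By naturality and additivity,
$$
T_k(\Delta)\,\varphi=\varphi\, O_k(\Delta,\dots,\Delta)
=\sum_{\alpha}T_k[\iota_{\alpha(1)},\dots,\iota_{\alpha(k)}]\big|_{O_k(V,\dots,V)},
$$
where $\alpha$ ranges over all self-maps of $\{1,\dots,k\}$. If $\alpha$ misses $i$, its term is fixed by $T_k(\rho_i)$, and so is killed by $\pi$. Hence $\pi T_k(\Delta)\varphi$ is the norm map $\sum_{\alpha\in\Sigma_k}\alpha$. Since $k!$ is invertible, the norm is a monomorphism on coinvariants. Thus $\varphi$ induces an isomorphism $O_k(V,\dots,V)_{\Sigma_k}\cong T_kV$.

It remains to compare $O_k$ with $M_k$. Let $G=M_k(-,X_2,\dots,X_k)$. Since $L$ is exact, $G=LG$ is a natural direct summand of $LN_k(-+X_2+\dots+X_k)$. Each of the three functors composed here preserves coequalizers of reflexive pairs, and therefore so does $G$.

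Now $X^{\ab}$ is the coequalizer of the reflexive pair
$$
[1,\kappa],\,[1,0]:X+(X\diamond X)\to X,
$$
where $\kappa$ is the restriction of $[1,1]:X+X\to X$. The equality $G[1,1]=G[1,0]+G[0,1]$ gives $G\kappa=0$. By Lemma \ref{multi}(ii), $G$ takes the same value on the two maps of the pair. So $GX\to G(X^{\ab})$ is invertible.

Applying this in each variable to $\Phi V_i\to V_i$, we get $O_k(V_1,\dots,V_k)\cong M_k(V_1,\dots,V_k)$. Thus $M_k$ is additive in each variable on $\Ab(\D)$. It is right exact because it preserves coequalizers of reflexive pairs.
\end{proof}

\section{Lazard's correspondence}\label{sec:main}

\subsection{The case of groups}
Let $X$ be a group of class at most two with unique square roots, and write $[x,y]=xyx^{-1}y^{-1}$. Then $x+y=xy[x,y]^{-1/2}$ is an abelian group law on $X$, the commutator is a Lie bracket for it, and $xy=x+y+\frac12[x,y]$. The functor $L$ of the previous section generalizes the passage from $X$ to $(X,+)$. Even for groups, no such functor exists if one of the small primes is not inverted.

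\begin{Example}\label{sharp}
Let $p\leq n$ be a prime, and consider the variety of groups of class at most $n$ and exponent dividing $p^2$. Every prime other than $p$ is invertible on its abelian objects. Suppose that $L$ is an exact functor from this variety to abelian groups which is the identity on abelian objects.

The wreath product $W=C_p\wr C_p$ has class $p$ and exponent $p^2$, so it belongs to the variety. It is a split extension of elementary abelian groups, and hence $LW$ has exponent $p$. But $W$ contains $C_{p^2}$, so $LW$ contains $C_{p^2}$ too. This is a contradiction.
\end{Example}

\subsection{Operads}
An arbitrary abelian category has no tensor product. An operad on it must therefore specify the functors on which its operations are defined.

\begin{Definition}\label{def:operad}
Let $\A$ be an abelian category in which $n!$ is invertible. An \emph{$n$-nilpotent operad} on $\A$ consists of:
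\begin{itemize}
\item[-] symmetric functors $O_k:\A^k\to\A$, for $1\leq k\leq n$, additive and right exact in each variable, with $O_1$ the identity;
\item[-] a monad structure on $T(V)=\bigoplus_{k=1}^nO_k(V,\dots,V)_{\Sigma_k}$, whose unit is the inclusion of the first summand.
\end{itemize}
Its \emph{algebras} are the $T$-algebras.
\end{Definition}

An algebra is thus an object $V$ with symmetric operations $O_k(V,\dots,V)\to V$, subject to the laws encoded by the multiplication of $T$. For subobjects $V_1,\dots,V_k$ of $V$, we write $V_1\cdots V_k$ for the image of $O_k(V_1,\dots,V_k)\to V$. A subobject $I$ of $V$ is an \emph{ideal} if $IV\cdots V\leq I$ for any number of factors. Corollary \ref{varieties} will relate Definition \ref{def:operad} to operads in the usual sense.

\begin{Proposition}\label{converse}
The algebras for an $n$-nilpotent operad form a semi-abelian category all of whose objects are $n$-Lazard. If $U$ is the forgetful functor and $K_1,\dots,K_r$ are subalgebras of $X$, then
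\begin{equation}\label{products}
U[K_1,\dots,K_r]=\sum_{k\leq n}\ \sum_{\alpha}\ (UK_{\alpha(1)})\cdots(UK_{\alpha(k)}),
\end{equation}
where $\alpha$ ranges over the surjections $\{1,\dots,k\}\to\{1,\dots,r\}$.
\end{Proposition}
\begin{proof}
The functor $T$ preserves the zero object and coequalizers of reflexive pairs. So $U$ creates finite limits and coequalizers of reflexive pairs, and it reflects isomorphisms. It follows that the category of algebras is pointed, Barr-exact and protomodular. It has binary coproducts, which are computed as coequalizers of reflexive pairs of free algebras.

Formal commutators preserve regular epimorphisms. Hence $[K_1,\dots,K_r]$ is the image in $X$ of the formal commutator of the free algebras on $UK_1,\dots,UK_r$. The underlying object of this formal commutator is $\cre_rT(UK_1,\dots,UK_r)$. Expanding $T(\bigoplus_iUK_i)$ by additivity of the $O_k$, we find that this cross-effect is the sum of the terms in which every index $i$ occurs. This proves (\ref{products}).

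For $r=n+1$ the sum is empty, so $\Gamma_{n+1}X=0$. Finally, $U$ preserves abelian group structures and reflects isomorphisms, so $n!$ is invertible on every abelian algebra.
\end{proof}

We can now state the main result. It shows in particular that the categories of Proposition \ref{converse} are, up to equivalence, the only semi-abelian categories in which every object is $n$-Lazard.

\begin{Theorem}\label{THM}
Let $\C$ be a semi-abelian category, let $n\geq1$, and let $\A$ be the category of abelian objects of $\C$ on which $n!$ is invertible.
\begin{itemize}
\item[(i)] The functors $M_1,\dots,M_n$ restrict to $\A$, and they carry the structure of an $n$-nilpotent operad whose category of algebras is equivalent to $\Laz_n(\C)$.
\item[(ii)] The resulting forgetful functor $L:\Laz_n(\C)\to\A$ is exact and restricts to the identity on $\A$. For every exact functor $F$ from $\Laz_n(\C)$ to an abelian category $\B$, there is a unique natural isomorphism $FL\cong F$ which is the identity on $\A$.
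\end{itemize}
\end{Theorem}
\begin{proof}
By Proposition \ref{closed}, the category $\E=\Laz_n(\C)$ is semi-abelian, all its objects are $n$-Lazard, and $\Ab(\E)=\A$. Moreover $M_k$ may be computed in $\E$.

Let $\D=\Pro(\E)$. It has enough projectives by Lemma \ref{enough}. Its objects are $n$-Lazard, since $\Gamma_k$ and $\gr_k$ commute with cofiltered limits. So Section \ref{sec:lin} provides an adjunction $\Phi\dashv L$ between $\Ab(\D)$ and $\D$.

This adjunction restricts to $\A$ and $\E$. Indeed, for $X$ in $\E$, the object $LX$ is an iterated extension of the objects $\gr_kX$, and so lies in $\E$ by Lemma \ref{ext}. For $V$ in $\A$, the object $\Phi V$ is an iterated extension of the objects
$$
\gr_k\Phi V\cong M_k(V,\dots,V)_{\Sigma_k}.
$$
These lie in $\E$, and therefore so does $\Phi V$.

The restricted functor $L:\E\to\A$ is exact, so it preserves coequalizers of reflexive pairs. It also reflects isomorphisms and has a left adjoint. By Beck's theorem it is monadic. Proposition \ref{monad} shows that its monad is an $n$-nilpotent operad with functors $M_k$. This proves (i) and the first assertion of (ii).

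Let $F:\E\to\B$ be exact. Its restriction to $\A$ is additive. The functor $F\Phi$ is filtered by the $F\Gamma_k\Phi$, with quotients $F\gr_k\Phi$, and by (\ref{phiweight}) it satisfies the hypotheses of Lemma \ref{weights}. A natural transformation $FV\to F\Phi V$ has to land in the summand $(F\Phi)^{(1)}$. Hence the projection $F\Phi V\to FV$ has exactly one natural section $\iota_V$.

With $\varepsilon$ the counit of the adjunction, put
$$
\vartheta_X=F(\varepsilon_X)\,\iota_{LX}:FLX\to FX .
$$
This is natural in $X$, and it is the identity when $X$ is abelian. Both $FL$ and $F$ are exact, so the five lemma, applied along the lower central series, shows that $\vartheta$ is invertible.

Finally, let $\vartheta':FL\to F$ be natural and equal to the identity on $\A$, and let $\eta$ be the unit. Then $\vartheta'_{\Phi V}F(\eta_V)$ is a natural section of $F\Phi V\to FV$, so it equals $\iota_V$. Naturality and a triangle identity give
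$$
\vartheta'_X=\vartheta'_X\,FL(\varepsilon_X)\,F(\eta_{LX})=F(\varepsilon_X)\,\vartheta'_{\Phi LX}\,F(\eta_{LX})=\vartheta_X .\qedhere
$$
\end{proof}

\subsection{Normality}
The notions compared in \cite{MM} can now be read off from the underlying abelian object.

\begin{Corollary}\label{dictionary}
Let $X$ be an $n$-Lazard object of a semi-abelian category. The functor $L$ gives a bijection between the $n$-Lazard subobjects of $X$ and the subalgebras of $LX$. Under this bijection:
\begin{itemize}
\item[-] Higgins' commutators are the sums of products (\ref{products});
\item[-] normal subobjects correspond to ideals;
\item[-] Huq's commutator of $H$ and $K$ corresponds to the ideal generated by $L[H,K]$.
\end{itemize}
\end{Corollary}
\begin{proof}
By Proposition \ref{closed}, commutators and normal closures of $n$-Lazard subobjects are the same in $\Laz_n(\C)$ and in $\C$. The bijection and the first item follow from Theorem \ref{THM} and Proposition \ref{converse}.

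By \cite{MM}, $K$ is normal in $X$ exactly when $[X,K]\leq K$. By (\ref{products}), $L[X,K]$ is the sum of the products $(LK)(LX)\cdots(LX)$ with at least two factors. This gives the second item. The third follows, since Huq's commutator is the normal closure of Higgins' commutator \cite{MM}.
\end{proof}

\begin{Remark}
An integer $m$ is invertible on $LX$ if, and only if, it is invertible on all the $\gr_kX$. One direction is the five lemma. For the other, (\ref{products}) shows that $L\Gamma_kX$ is the image of a map between objects on which $m$ is invertible. So Theorem \ref{THM} restricts to objects with uniquely divisible lower central factors. This extends Mal'cev's correspondence to all semi-abelian categories.
\end{Remark}

\subsection{The varietal case}
Let $\cV$ be a semi-abelian variety, and let $F_k$ be its free algebra on $k$ generators. The elements of $F_1\diamond\dots\diamond F_1\leq F_k$ are Higgins' commutator words in $k$ variables. Thus
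$$
W(k)=M_k(F_1,\dots,F_1)
$$
is the abelian group of these words modulo $\Gamma_{k+1}F_k$. Fix a unary term $u$ which acts on abelian algebras as multiplication by $n!$. By Lemma \ref{roots}, applied to free algebras, an algebra of class at most $n$ is $n$-Lazard exactly when $u$ is a bijection on it. So $\Laz_n(\cV)$ becomes a variety when $u^{-1}$ is added to the signature.

\begin{Corollary}\label{varieties}
There is an operad $\cO$ of $\Z[1/n!]$-modules, with
$$
\cO(k)\cong W(k)\otimes\Z[1/n!]\quad(1\leq k\leq n),\qquad \cO(k)=0\quad\text{otherwise},
$$
such that $\Laz_n(\cV)$ is term equivalent to the variety of $\cO$-algebras.
\end{Corollary}
\begin{proof}
We apply Section \ref{sec:lin} to the variety $\cW=\Laz_n(\cV)$. Let $P$ be its free algebra on one generator, and put $R=P^{\ab}$. By (\ref{adj}), $X$ and $LX$ have naturally the same underlying set. This gives every algebra of $\cW$ a natural $\Z[1/n!]$-module structure, whose operations are terms, by naturality. The free algebra of $\cW$ on $x_1,\dots,x_m$ is $\Phi(R^m)$, and the maps induced by integer matrices are the linear substitutions of the variables.

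Let $\cO(k)$ be the module of $k$-ary term operations of $\cW$ that are additive in each variable. These modules are closed under permutation of variables and under composition, so they form an operad. Every algebra of $\cW$ is an $\cO$-algebra.

In the notation of the proof of Proposition \ref{monad}, an element of $\cO(k)$ lies in $\cre_kT(R,\dots,R)$, and $T(\lambda)$ multiplies it by $\lambda^k$. So it is zero if $k>n$, and it lies in $O_k(R,\dots,R)$ if $1\leq k\leq n$. Conversely, the elements of $O_k(R,\dots,R)$ are additive in each variable, because the functor $O_k$ is. Hence $\cO(k)=O_k(R,\dots,R)$, and Proposition \ref{monad} gives
$$
L\Phi(R^m)\cong\bigoplus_{k=1}^n\big(\cO(k)\otimes(\Z^m)^{\otimes k}\big)_{\Sigma_k}.
$$
Here $\omega\otimes e_{i_1}\otimes\dots\otimes e_{i_k}$ corresponds to the term $\omega(x_{i_1},\dots,x_{i_k})$. Therefore the free algebra of $\cW$ on $m$ generators is also the free $\cO$-algebra on these generators. This is the required term equivalence.

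It remains to identify $\cO(k)\cong M_k(P,\dots,P)$. Consider the colimit of
$$
N_nF_1\to N_nF_1\to\cdots,
$$
where each map sends the generator $x$ to $u(x)$. In a variety, $\gr_k$ and $M_k$ commute with filtered colimits. By Lemma \ref{homog}, the colimit is then $n$-Lazard. Since $u$ is bijective on the algebras of $\cW$, the colimit represents their underlying set, and so it is $P$. By the same lemma, the transition maps act on $W(k)$ as $(n!)^k$. Hence $M_k(P,\dots,P)\cong W(k)\otimes\Z[1/n!]$.
\end{proof}

In concrete terms, each operation of $\cV$ is, on $n$-Lazard algebras, a finite sum of multi-additive operations evaluated at its arguments. This is its Baker--Campbell--Hausdorff formula. Conversely, the addition and the multi-additive operations are terms in the original operations and $u^{-1}$.

A finite algebra of class at most $n$ and of order prime to $n!$ is $n$-Lazard, and on it $u^{-1}$ is a power of $u$. For instance, every loop of order $p^m$ and of class less than $p$, in the sense of Section \ref{sec:comm}, is term equivalent to an algebra of the same order over a linear operad. For groups, the Magnus--Witt theorem identifies $\cO$ with the Lie operad over $\Z[1/n!]$, truncated at $n$, and we recover Lazard's correspondence.

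\end{document}
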